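\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fx}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[Uniqueness for layered elastic media]{A short proof of uniqueness for layered isotropic elastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an isotropic elastic body whose coefficients jump across nested closed surfaces. Stefanov, Uhlmann and Vasy proved that the Dirichlet-to-Neumann map determines these surfaces and the P and S speeds, if the layers have strictly convex foliations and the speeds jump upward with depth. We give a short proof. Each layer is removed by unique continuation once it has been determined, so no wave has to be steered through an interface. The proof needs no condition on the signs of the jumps, and it also gives the density in every foliated layer.
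\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the uniqueness theorems of Stefanov, Uhlmann and Vasy \cite[Theorems~10.1 and~10.2]{SUV} for a layered elastic body. Let $\Omega=D_0\Supset D_1\Supset\dots\Supset D_m$ be bounded domains in $\R^3$ with smooth connected boundaries $\Gamma_j=\partial D_j$. The sets $\Omega_j=D_{j-1}\setminus\bar D_j$ are the layers, and $\Gamma_1,\dots,\Gamma_m$ are the interfaces. A \emph{layered medium} consists of a density $\rho$ and Lam\'e parameters $\lambda,\mu$, smooth and positive up to the boundary in each layer and in $D_m$, such that the triple $(\rho,\lambda,\mu)$ is discontinuous at each point of each interface. The displacement $u$ and the traction $Nu$ do not jump:
\begin{equation}\label{tr}
[u]=[Nu]=0\quad\text{on }\Gamma_1\cup\dots\cup\Gamma_m.
\end{equation}
The question is whether the Dirichlet-to-Neumann (DN) map on $\partial\Omega$ determines the medium.

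It is shown in \cite{SUV} that the interfaces and the speeds $c_p,c_s$ are determined, provided that the layers have a strictly convex foliation for each speed, and that both speeds increase across the interfaces to be crossed. The density is determined in $\Omega_1$ if $c_p\ne2c_s$. Theorem~\ref{main} below contains these statements. It assumes the foliation condition for only one of the two media being compared, and determines all three coefficients in each foliated layer, with no condition on the signs of the jumps or on $c_p/c_s$.

The proof in \cite{SUV} reaches a deep layer by sending singularities through all the interfaces above it. This requires a parametrix for the transmission problem in several microlocal regimes, including those with evanescent modes, and a control argument which cancels unwanted branches. Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU} use a related strategy for $\rho=1$. Bhattacharyya, de Hoop, Katsnelson and Uhlmann \cite{BHKU} add the full symbol of the reflection operator and lower order terms of transmitted waves, and recover $\rho$ away from $\{c_p=2c_s\}$. Diao, Dong, Durdiev and Zhou \cite{DDDZ} recently proved uniqueness without foliations for coefficients which are regular in all of $\bar\Omega$. Their theorem does not allow interfaces.

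We determine all three coefficients in one layer before looking at the next. Unique continuation then gives the exact DN map on the inner boundary of the layer, and we are back at the original problem with one layer fewer. So only the first layer has to be treated. All we need to know about an interface is that it reflects some P wave at nearly normal incidence, which amounts to checking that one $4\times4$ determinant is not identically zero. The microlocal description of the direct problem in \cite{SUV} is of independent interest; we neither use nor reprove it.

Several of the ideas come from earlier work. Sources and receivers are moved into a known region by unique continuation in \cite{HKO} for scalar waves, and inward continuation of the data is used in \cite{CNO} for piecewise constant elastic media. The recovery of the speeds within a layer follows \cite{SUVloc}. P waves determine a smooth density when $c_p\neq2c_s$ \cite{R03,B}. The idea of removing this restriction by means of S waves and the transverse ray transform is due to Zhai \cite{Z}. We prove the version we need, replacing his computation of the subprincipal amplitude by Green's formula, and his fourth order elliptic equation by Gronwall's inequality. Apart from standard hyperbolic theory, we use the four theorems stated in Section~\ref{sec_known}. All four concern smooth coefficients only.

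\section{Preliminaries}

\subsection{The elastic system}
Let $\dd^su=\frac12(\nabla u+\nabla u^T)$ and
\[
\sigma(u)=\lambda(\nabla\cdot u)I+2\mu\,\dd^su,\qquad
\cP u=\rho\,\partial_t^2u-\nabla\cdot\sigma(u),\qquad Nu=\sigma(u)\nu,
\]
where $\nu$ is the outer unit normal. Equations are understood in the weak sense, which includes \eqref{tr}. Up to tangential derivatives, $Nu$ equals $(\mu I+(\lambda+\mu)\nu\otimes\nu)\partial_\nu u$. This matrix is invertible, so any smooth pair $(u,Nu)$ on a surface is attained by a smooth function on a given side of it.

The speeds are $c_p=\sqrt{(\lambda+2\mu)/\rho}>c_s=\sqrt{\mu/\rho}$. By P and S geodesics, lengths and unit vectors we mean those of the metrics $c_p^{-2}\dd x^2$ and $c_s^{-2}\dd x^2$. Dot products and $\nabla$ are Euclidean.

For $f\in C_0^\infty((0,\infty)\times\partial\Omega)$, set $\Lambda f=Nu|_{\R\times\partial\Omega}$, where $\cP u=0$ in $\R\times\Omega$, $u=f$ on the boundary, and $u=0$ for $t<0$. Objects belonging to a second medium carry a tilde. We say that $\Lambda=\tilde\Lambda$ \emph{up to time $T$} if $\Lambda f=\tilde\Lambda f$ for $t<T$ and all $f$.

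\subsection{The Green's function}
We also consider media on $\R^3$, constant near infinity. By Korn's inequality, the elastic energy form makes $E=\rho^{-1}\nabla\cdot\sigma$ a nonpositive self-adjoint operator on $L^2(\rho\,\dd x)$, both in $\R^3$ and in a domain with Dirichlet conditions. This gives existence and uniqueness of solutions, and the energy inequality gives finite speed of propagation. For smooth sources or boundary data, solutions are smooth in $t$ with values in $H^1$, hence piecewise smooth by elliptic regularity \cite[Chapter~4]{McL}.

The forward solution of $\cP u=F$ in $\R\times\R^3$ is
\[
GF(t)=\int_{-\infty}^t\frac{\sin\big((t-s)\sqrt{-E}\big)}{\sqrt{-E}}\,\rho^{-1}F(s)\,\dd s.
\]
The operator $G$ is bounded on $L^2$ over bounded time intervals. Its kernel $K(t-s,x,y)$ satisfies the reciprocity relation
\begin{equation}\label{rec}
K(t,x,y)=K(t,y,x)^T.
\end{equation}

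\begin{lemma}\label{lem_DN}
Let two media on $\R^3$ coincide outside the closure of a smooth bounded domain $D$. Suppose that in each of them, $\partial D$ is an interface or meets no interface. Then their DN maps on $D$ agree up to time $T$ if and only if $K=\tilde K$ for $t<T$ and $x,y\notin\bar D$.
\end{lemma}

\begin{proof}
Suppose that the DN maps agree, and let $F\in C_0^\infty((0,\infty)\times(\R^3\setminus\bar D))$. Inside $D$, replace $GF$ by the solution of the second system with the same Dirichlet data. For $t<T$ the traction is unchanged, so the result is $\tilde GF$. Thus $GF=\tilde GF$ outside $\bar D$ for $t<T$.

Conversely, let $u$ solve the first system in $D$ with Dirichlet data $f$. Extend it outside $D$, with compact support in $x$ and vanishing for $t<0$, so that $[u]=[Nu]=0$ on $\partial D$. Then $u=GF$, where $F=\cP u$ is a piecewise smooth function vanishing in $D$. By hypothesis and $L^2$ continuity, $\tilde GF=u$ outside $\bar D$ for $t<T$. By \eqref{tr}, $\tilde GF$ is a solution of the second system in $D$ with the same displacement and traction on $\partial D$ as $u$ for $t<T$.
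\end{proof}

\subsection{Known results for smooth coefficients}\label{sec_known}
In the following statements all coefficients are smooth and independent of $t$, and $M\subset\R^3$ is a compact region with smooth boundary.

\begin{itemize}
\item[(A)] \emph{Boundary determination} \cite{R00}. If $\Lambda=\tilde\Lambda$ up to some time $T>0$, then $(\rho,\lambda,\mu)$ and $(\tilde\rho,\tilde\lambda,\tilde\mu)$ agree to infinite order on $\partial\Omega$.

\item[(B)] \emph{Unique continuation} \cite{EINT}. Consider a smooth hypersurface in $\R\times\R^3$ whose conormal $(\tau,\xi)$ at some point satisfies $|\tau|\ne c_p|\xi|$ and $|\tau|\ne c_s|\xi|$. A smooth solution of $\cP u=0$ near that point which vanishes on one side of the hypersurface vanishes near the point.

\item[(C)] \emph{Local lens rigidity} \cite[Theorem~1.2]{SUVrig}. Let $\partial M$ be strictly convex at $x_0$ for $c^{-2}\dd x^2$ and for $\tilde c^{-2}\dd x^2$, and let $c=\tilde c$ on $\partial M$ near $x_0$. Suppose that for all inward unit vectors on $\partial M$ close to those tangent at $x_0$, the two geodesics leave $M$ at the same point in the same direction. Then $c=\tilde c$ in $M$ near $x_0$.

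\item[(D)] \emph{The local transverse ray transform} \cite[Theorem~1]{UZ}. Let $\partial M$ be strictly convex at $x_0$ for a Riemannian metric, and let $H$ be a smooth symmetric $2$-tensor. Suppose that $\int_\gamma H(\eta,\eta)\,\dd t=0$ for all geodesics $\gamma$ near $x_0$ with endpoints on $\partial M$ and all parallel fields $\eta\perp\dot\gamma$. Then $H=0$ in $M$ near $x_0$.
\end{itemize}

We use (B) through its usual global consequence.
\begin{itemize}
\item[(B$'$)] Let $u$ be a smooth solution on $\R\times U$, with $U$ open, vanishing for $t<T$ and $x$ near $x_0$. If a path in $U$ of S length less than $r$ joins $x_0$ to $x_1$, then $u=0$ for $t<T-r$ and $x$ near $x_1$.
\end{itemize}
Indeed, after subdividing the path we may assume that the closed S ball of radius $r$ about $x_0$ lies in a normal neighborhood in $U$. Let $u=0$ for $t<T$ and $\dist(x,x_0)<2\delta$, where $\delta<r$. Given $t_0<T-r$, choose $\psi\in C_0^\infty((-\infty,T))$ with $0\le\psi\le\psi(t_0)=r-\delta$ and $|\psi'|<1$. The surfaces $\dist(x,x_0)=\delta+s\psi(t)$, $0\le s\le1$, satisfy $|\tau|<c_s|\xi|$ and move only within a compact set. By (B) and continuity in $s$, $u$ vanishes inside all of them for $t<T$.

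\section{Geometric optics away from the interfaces}

In this section, $c$ is one of the two speeds and $\Phi_t$ is its geodesic flow.

\subsection{Singularities of the Green's function}
Let $v,w$ be unit vectors for $c^{-2}\dd x^2$, based at points $y,x$ off the interfaces, and let $t>0$. We write $(t,w,v)\in W$ if
\[
\big(t,x,y;\,-1,\;c^{-2}(x)w,\;-c^{-2}(y)v\big)\in\WF(K).
\]
Informally, a singularity emitted along $v$ is seen along $w$ after time $t$. We need two standard facts.
\begin{itemize}
\item[(W1)] For $r,r'\ge0$, we have $(t,w,v)\in W$ if and only if $(t+r+r',\Phi_rw,\Phi_{-r'}v)\in W$, provided that the two added geodesic segments meet no interface.
\item[(W2)] Let $x_0$ lie on no interface. For $x,y$ near $x_0$ and small $t>0$, we have $(t,w,v)\in W$ if and only if $w=\Phi_tv$.
\end{itemize}
For $t>0$, $K$ solves the homogeneous system in $(t,x)$, and so does $K^T$ in $(t,y)$. Both systems are of real principal type where $\tau\ne0$, and (W1) is propagation of singularities \cite{D} for each of them. In (W2), finite speed of propagation lets us replace the medium by a smooth one. Then $K$ is a sum of Fourier integral distributions with nonvanishing principal symbols, associated with the P and the S flow \cite[Chapters~VIII and~IX]{T}. The two flows lie in disjoint characteristic sets, so only that of $c$ contributes to $W$.

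\subsection{Asymptotic solutions}
Let $\phi(x)$ be a smooth real solution of $c|\nabla\phi|=1$, and put $\xi=\nabla\phi$. The rays are the integral curves of $\partial_t+c^2\xi\cdot\nabla$, and a dot denotes this derivative. The polarization space is $V=\C\xi$ if $c=c_p$, and $V=\xi^\perp$ if $c=c_s$. The WKB construction gives
\[
u_h\sim e^{\ii(\phi-t)/h}\sum_{j\ge0}h^ja_j(t,x),\qquad a_0\in V,\qquad \cP u_h=O(h^\infty).
\]
The component of $a_j$ orthogonal to $V$ is determined by the preceding terms. Its component in $V$ solves a linear ODE along the rays, and can be prescribed on any hypersurface transversal to them. In particular, $u_h$ can be supported in a thin tube about one ray.

Suppose that a family $u_h$, compactly supported in $x$, satisfies \eqref{tr} and $\cP u_h=O(h^\infty)$ for $t_0\le t\le t_1$. Let $\chi(t)$ be smooth and vanish for $t\le t_0$. Since $G$ is bounded,
\begin{equation}\label{cut}
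\chi u_h=G\big([\cP,\chi]u_h\big)+O(h^\infty)\quad\text{in }L^2((t_0,t_1)\times\R^3).
\end{equation}

The first assertion of the next lemma is the classical law of Rytov.

\begin{lemma}\label{lem_S}
Let $c=c_s$. Let $\eta$ be a real field orthogonal to the rays and parallel along them in the S metric, and let $A$ be a real solution of $2\dot A+A\,\nabla\cdot(c^2\xi)=0$. Then one can take $a_0=\mu^{-1/2}A\eta$. The measure $A^2\dd x$ is transported by the rays, and
\[
\nabla\cdot u_h=e^{\ii(\phi-t)/h}\big(\beta\cdot a_0+O(h)\big),\qquad
\beta=\frac{\mu}{\lambda+\mu}\nabla\log\frac{\rho}{\mu^2}.
\]
\end{lemma}

\begin{proof}
Since $a_0\cdot\xi=0$, the leading amplitude of $\nabla\cdot u_h$ is $d=\nabla\cdot a_0+\ii\xi\cdot a_1$. We have
\[
\cP u=\rho u_{tt}-\mu\Delta u-(\lambda+\mu)\nabla(\nabla\cdot u)-(\nabla\cdot u)\nabla\lambda-2(\dd^su)\nabla\mu,
\]
and the terms of order $h^{-1}$ in $\cP u_h$ give
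\begin{equation}\label{transport}
2\rho\dot a_0+\big(\nabla\cdot(\mu\xi)\big)a_0+\big((\lambda+\mu)d+a_0\cdot\nabla\mu\big)\xi=0.
\end{equation}
For $\eta\perp\xi$, being parallel in $c^{-2}\dd x^2$ means that the derivative of $\eta/c$ along the ray is a multiple of $\xi$. Hence, for $a_0=\rho^{-1/2}A\,\eta/c$, the part of \eqref{transport} orthogonal to $\xi$ is the stated equation for $A$. That equation implies $\partial_t(A^2)+\nabla\cdot(A^2c^2\xi)=0$.

Next, $\dot\xi=-\nabla\log c$, so $\dot a_0\cdot\xi=a_0\cdot\nabla\log c$. Taking the dot product of \eqref{transport} with $\xi$ and using $|\xi|^2=\rho/\mu$, we get $(\lambda+\mu)d=-\mu\,a_0\cdot\nabla\log(\mu c^2)$. This says that $d=\beta\cdot a_0$.
\end{proof}

\section{Reflection of P waves at an interface}

\begin{lemma}\label{lem_refl}
Let $x_0$ lie on an interface $\Gamma$. There is a curve $\gamma$ with $\gamma(0)=x_0$, whose parts $t<0$ and $t>0$ are unit speed P geodesics on the outer side of $\Gamma$, both transversal to $\Gamma$ at $x_0$, such that for $c=c_p$ and all small $\eps>0$,
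\[
\big(2\eps,\dot\gamma(\eps),\dot\gamma(-\eps)\big)\in W.
\]
\end{lemma}

\begin{proof}
Take Cartesian coordinates with $x_0=0$ and $\nu(x_0)=e_3$. The signs $+$ and $-$ denote limits at $x_0$ from the outer and the inner side. For small real $\kappa$, put
\[
q_p^\pm=\big((c_p^\pm)^{-2}-\kappa^2\big)^{1/2},\qquad q_s^\pm=\big((c_s^\pm)^{-2}-\kappa^2\big)^{1/2}.
\]
We use five solutions of the eikonal equations near $x_0$, all equal to $\kappa\,x\cdot e_1$ on $\Gamma$. Their gradients at $x_0$ are $\xi=(\kappa,0,q)$. Here $q=-q_p^+$ for the incident P wave, $q=q_p^+,q_s^+$ for the reflected waves, and $q=-q_p^-,-q_s^-$ for the transmitted ones.

A wave with leading amplitude $a$ contributes
\[
\big(a,\ \lambda(\xi\cdot a)\nu+\mu(\xi\cdot\nu)a+\mu(a\cdot\nu)\xi\big)\in\C^6
\]
to the leading amplitude of $(u,-\ii hNu)$ on $\Gamma$. At $x_0$, the S polarization $a=e_2$ gives $(e_2,\mu qe_2)$. The P polarization $a=\xi$ and the S polarization $a=(q,0,-\kappa)$ give vectors with no $e_2$ components. Their remaining entries are, respectively,
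\[
\mathbf p(q)=(\kappa,\ q,\ 2\mu\kappa q,\ \rho-2\mu\kappa^2),\qquad
\mathbf s(q)=(q,\ -\kappa,\ \rho-2\mu\kappa^2,\ -2\mu\kappa q).
\]
These are the columns of the classical Knott--Zoeppritz system. For $\kappa=0$ they equal $(0,q,0,\rho)$ and $(q,0,\rho,0)$. The reflected and the transmitted values of $q$ have opposite signs, so for $\kappa=0$ the six vectors of the reflected and transmitted waves form a basis of $\C^6$. This persists for small $\kappa$, and at points of $\Gamma$ near $x_0$.

By Cramer's rule, the coefficient of the reflected P wave at $x_0$ is nonzero exactly when
\[
R(\kappa)=\det\big(\mathbf p_+(-q_p^+),\ \mathbf p_-(-q_p^-),\ \mathbf s_+(q_s^+),\ \mathbf s_-(-q_s^-)\big)\ne0.
\]
The function $R$ is analytic for $|\kappa|<\kappa_0:=1/\max(c_p^+,c_p^-)$ and continuous up to $\kappa_0$. It is not identically zero, as the following three cases show.
\begin{itemize}
\item Let $c_p^+\ne c_p^-$. Continue $R$ analytically from $0$, once around $\kappa_0$, and back to $0$. This reverses the sign of exactly one of $q_p^\pm$ and leaves $q_s^\pm$ unchanged. In each pair of columns the values of $q$ now have opposite signs, so the new value at $0$ is nonzero.
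\item Let $c_p^+=c_p^-$ and $\rho^+\ne\rho^-$. Then $R(0)\ne0$.
\item Let $c_p^+=c_p^-$ and $\rho^+=\rho^-$. Then $\mu^+\ne\mu^-$, since some coefficient jumps. At $\kappa_0$ we have $q_p^\pm=0$, so the middle two entries of $\mathbf p_\pm$ vanish, and $|R(\kappa_0)|=4\kappa_0^6(\mu^+-\mu^-)^2\ne0$.
\end{itemize}
Fix a small $\kappa$ with $R(\kappa)\ne0$, and let $\gamma$ consist of the incident and the reflected P ray through $x_0$.

Take an incident wave supported in a thin tube about its ray, with nonzero leading amplitude on the ray. By the basis property, \eqref{tr} can be solved at each order in $h$ for the free components of the other four waves. The sum $u_h$ of the five waves, each on its own side, satisfies $\cP u_h=O(h^\infty)$ on both sides for $|t|\le2\eps$. After an $O(h^\infty)$ correction on one side, it satisfies \eqref{tr} exactly.

Let $\phi_I,\phi_R$ be the incident and the reflected P phase, and let $a_R$ be the leading reflected P amplitude. Let $\chi$ rise from $0$ to $1$ near $t=-\eps$, and let $\psi\ge0$ be a cutoff equal to $1$ at $(\eps,\gamma(\eps))$. Put
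\[
F_h=[\cP,\chi]u_h,\qquad F_h'=\psi\,e^{\ii(\phi_R-t)/h}a_R.
\]
By \eqref{cut},
\[
(GF_h,F_h')_{L^2}\longrightarrow\iint\psi|a_R|^2\,\dd x\,\dd t>0\qquad(h\to0);
\]
the reflected S wave contributes nothing, by nonstationary phase. On the other hand, this product equals $h^{-1}\langle K,e^{-\ii\Psi/h}m_h\rangle$, where $\Psi=\phi_R(x)-\phi_I(y)-t$ and $m_h$ is bounded in $C_0^\infty$. By shrinking the tube and the supports of $\chi'$ and $\psi$, we can support $m_h$ arbitrarily close to $(2\eps,\gamma(\eps),\gamma(-\eps))$. If $\dd\Psi$ at this point were not in $\WF(K)$, the product would be $O(h^\infty)$. So it is in $\WF(K)$, which is the claim.
\end{proof}

\section{The inverse problem}

We say that $\Omega_j$ satisfies the \emph{foliation condition} if for each of the two speeds $c$ there is $\fx\in C^\infty(\bar\Omega_j)$ with
\[
\dd\fx\ne0,\qquad \fx=0\text{ on }\Gamma_{j-1},\qquad \fx=-1\text{ on }\Gamma_j,
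\]
whose level sets are strictly convex. This means that $(\fx\circ\gamma)''>0$ wherever a unit speed geodesic $\gamma$ of $c^{-2}\dd x^2$ is tangent to a level set. On $\partial\Omega_j$, the speed is understood as its limit from $\Omega_j$. The functions $\fx_p$ and $\fx_s$ for the two speeds may differ. Up to additive constants, this is the condition of \cite[Section~10]{SUV}, restricted to one layer.

For large $C$, the function $e^{C\fx}$ has positive definite Hessian on $\bar\Omega_j$ in the corresponding metric. Therefore the supremum $\ell_j$ of the lengths of the P and S geodesics in $\bar\Omega_j$ is finite.

Until Section~\ref{sec_deep}, we assume that $\Omega_1$ satisfies the foliation condition for the first medium, and that $\Lambda=\tilde\Lambda$ up to a time $T>2\ell_1$. We fix $\ell>\ell_1$ with $T':=T-2\ell>0$.

\subsection{Moving sources and receivers into the first layer}
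For short times the DN maps do not depend on the coefficients away from $\partial\Omega$, so (A) applies. Hence the two media have a common extension to $\R^3$ which is smooth across $\partial\Omega$ and outside $\Omega$. Extend each foliation function $\fx$ smoothly to $\R^3\setminus D_1$ so that it is positive outside $\bar\Omega$, and put
\[
U_b=\{\fx>b\},\qquad -1\le b\le0.
\]
Thus $U_0=\R^3\setminus\bar\Omega$ and $U_{-1}=\R^3\setminus\bar D_1$. By Lemma~\ref{lem_DN},
\begin{equation}\label{data}
K=\tilde K\quad\text{for }t<T,\quad x,y\in U_0.
\end{equation}
The convexity of $e^{C\fx}$ gives the following escape property.
\begin{itemize}
\item[(E)] Along a geodesic starting in $\bar\Omega_1$ with $\dd\fx(\dot\gamma)\ge0$, the function $\fx$ increases until the geodesic has entered $U_0$, and this happens before time $\ell$.
\end{itemize}

If one speed is known in $U_b$, we can move the corresponding singularities there. If all coefficients are known, we can move the whole kernel.

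\begin{lemma}\label{lem_micro}
Let $c$ be either speed, $\fx$ its foliation function, and $b>-1$. Suppose that both media are smooth near $\bar U_b$ and that $c=\tilde c$ on $\bar U_b$. Let $v,w$ be unit vectors based in $\bar U_b\cap\bar\Omega$ with $\dd\fx(v)\le0\le\dd\fx(w)$, and let $0<t<T'$. Then $(t,w,v)\in W$ if and only if $(t,w,v)\in\tilde W$.
\end{lemma}

\begin{proof}
Follow $w$ forward and $v$ backward until they are in $U_0$. By (E), both segments are shorter than $\ell$ and stay in $\bar U_b$, so they are geodesics for both media. Apply (W1) in each medium, and use \eqref{data}.
\end{proof}

\begin{lemma}\label{lem_exact}
Let $\fx=\fx_s$. If the two media coincide in $U_b$, then $K=\tilde K$ for $t<T'$ and $x,y\in U_b$.
\end{lemma}

\begin{proof}
On $\R\times U_b\times U_b$, the difference $K-\tilde K$ solves the homogeneous system in $(t,x)$. It becomes a smooth solution after convolution in $t$ and integration in $y$ with test functions, so (B$'$) applies to it. By (E), each point of $U_b$ is joined to $U_0$ within $U_b$ by a path of S length less than $\ell$. Thus \eqref{data} gives $K=\tilde K$ for $t<T-\ell$, $x\in U_b$, $y\in U_0$. By \eqref{rec}, the same holds for $x\in U_0$, $y\in U_b$. A second application of (B$'$) finishes the proof.
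\end{proof}

\subsection{Recovery of $\Gamma_1$ and of the speeds in $\Omega_1$}

\begin{lemma}\label{lem_speed}
Let $c$ be either speed and $\fx$ its foliation function. If $U_b$ meets no interface of the second medium, then $c=\tilde c$ in $U_b$.
\end{lemma}

\begin{proof}
Let $b'\in[b,0]$ be minimal with $c=\tilde c$ in $U_{b'}$, and suppose that $b'>b$. The speeds agree to infinite order on the leaf $\{\fx=b'\}$, which is therefore strictly convex for both. Fix $x_0$ on the leaf, and let $v$ be an inward unit vector on the leaf close to one tangent at $x_0$. Its geodesic returns to the leaf after a short time $t$, with velocity $w$. By (W2), $(t,w,v)\in W$. By Lemma~\ref{lem_micro}, $(t,w,v)\in\tilde W$, and (W2) gives $w=\tilde\Phi_tv$.

A short geodesic meets a strictly convex surface at most twice, so the two geodesics have the same exit point and direction. By (C), $c=\tilde c$ near $x_0$. Since the leaf is compact, this contradicts the choice of $b'$.
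\end{proof}

\begin{lemma}\label{lem_int}
We have $\Gamma_1=\tilde\Gamma_1$, and $c_p=\tilde c_p$, $c_s=\tilde c_s$ in $\Omega_1$.
\end{lemma}

\begin{proof}
Take $c=c_p$ and $\fx=\fx_p$. Let $b\in[-1,0)$ be minimal such that $U_b$ meets no interface of the second medium. The set $U_b$ is connected and unbounded, so it lies outside $\tilde D_1$. (We take $\tilde D_1=\emptyset$ if the second medium has no interfaces.) By Lemma~\ref{lem_speed}, $c_p=\tilde c_p$ in $U_b$.

Suppose that a point $x_0$ of the leaf $\{\fx=b\}$ lies on exactly one of $\Gamma_1$ and $\tilde\Gamma_1$. That interface has $U_b$ on its outer side, so it is tangent to the leaf at $x_0$. The other medium is smooth near $x_0$. Let $\gamma$ be the broken ray of Lemma~\ref{lem_refl} in the medium with the interface. For small $t\ne0$ it lies in $U_b$, and $(\fx\circ\gamma)'$ has the sign of $t$.

By Lemma~\ref{lem_micro}, applied at a level slightly above $b$, the triple $(2\eps,\dot\gamma(\eps),\dot\gamma(-\eps))$ belongs to both $W$ and $\tilde W$. Both parts of $\gamma$ are also geodesics of the medium which is smooth near $x_0$. By (W2) for that medium, they join to form a single geodesic. This is impossible, since $\gamma$ has a corner at $x_0$.

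If $b>-1$, then by minimality the leaf meets $\tilde\Gamma_1$, while it does not meet $\Gamma_1$. We have just excluded this. Hence $b=-1$, the leaf is $\Gamma_1$, and all its points lie on $\tilde\Gamma_1$. Both are closed connected surfaces, so $\Gamma_1=\tilde\Gamma_1$. Now Lemma~\ref{lem_speed} applies to both speeds with $b=-1$.
\end{proof}

\subsection{Recovery of the density in $\Omega_1$}

\begin{lemma}\label{lem_rho}
We have $(\rho,\lambda,\mu)=(\tilde\rho,\tilde\lambda,\tilde\mu)$ in $\Omega_1$.
\end{lemma}

\begin{proof}
Since the speeds agree, $(\tilde\rho,\tilde\lambda,\tilde\mu)=e^{2\omega}(\rho,\lambda,\mu)$ in $U_{-1}$, where $\omega$ is smooth and vanishes in $U_0$. Put $\alpha=\nabla\omega$ and $B=e^{-\omega}\tilde\cP e^{-\omega}-\cP$. The time derivatives cancel in $B$. For fields $u,z$ with compact support in $U_{-1}$, inserting $e^{-\omega}u$ and $e^{-\omega}z$ in the energy form of the second medium gives
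\[
\int Bz\cdot u=\int\Big(-\sigma(z)\alpha\cdot u-\sigma(u)\alpha\cdot z+\mu|\alpha|^2u\cdot z+(\lambda+\mu)(\alpha\cdot u)(\alpha\cdot z)\Big).
\]
Here $\sigma(z)\alpha\cdot u=\lambda(\alpha\cdot u)\nabla\cdot z+\mu\sum\alpha_ju_i(\partial_jz_i+\partial_iz_j)$. Integrating by parts in the terms with $\mu$, we get
\begin{equation}\label{form}
\int Bz\cdot u=\int\Big(H_0(u,z)+(\mu-\lambda)\big((\alpha\cdot z)\nabla\cdot u+(\alpha\cdot u)\nabla\cdot z\big)\Big),
\end{equation}
where
\[
H_0=\big(\nabla\cdot(\mu\alpha)+\mu|\alpha|^2\big)I+2\,\dd^s(\mu\alpha)+(\lambda+\mu)\,\alpha\otimes\alpha.
\]
The only derivatives of $u$ and $z$ left in \eqref{form} are their divergences, which Lemma~\ref{lem_S} gives for S waves. With $\beta,\tilde\beta$ from that lemma, define the symmetric tensor $H$ by
\[
\mu H=H_0+(\mu-\lambda)\sym\big(\alpha\otimes(\beta+\tilde\beta+\alpha)\big).
\]
Then, locally uniformly,
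\begin{equation}\label{H}
H=(\Delta\omega)I+2\nabla^2\omega+O(|\nabla\omega|).
\end{equation}

Take $\fx=\fx_s$. Let $b\in[-1,0]$ be minimal with $\omega=0$ in $U_b$, and suppose that $b>-1$. Fix $x_0$ on the leaf $\{\fx=b\}$. Let $\gamma(t)$, $0\le t\le t_1<T'$, be a short unit speed S geodesic near $x_0$ with endpoints in $U_b$. Let $\phi$ be the S distance from a point slightly behind $\gamma(0)$ on this geodesic. Choose $\eta$ and $A$ as in Lemma~\ref{lem_S}, with $A$ supported in a thin tube about $\{(t,\gamma(t))\}$.

Let $u_h,\tilde u_h$ be the resulting S waves of the two media, with the same initial values at $t=0$ in all transport equations. Near $t=0$ they are supported in $U_b$, where the media coincide, so they have the same amplitudes there. Near $t=t_1$ they are again supported in $U_b$. By \eqref{cut}, with $\chi$ rising near $t=0$, and by Lemma~\ref{lem_exact}, they have the same amplitudes there as well.

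Put $z_h=e^\omega\tilde u_h$. Modulo $O(h^\infty)$, the difference $z_h-u_h$ vanishes near $t=0$ and $t=t_1$, and $\cP(z_h-u_h)=-Bz_h$. Since $\cP u_h=O(h^\infty)$, Green's formula gives
\[
\int_0^{t_1}\!\!\int Bz_h\cdot\bar u_h\,\dd x\,\dd t=O(h^\infty).
\]
By Lemma~\ref{lem_S}, $u_h$ and $z_h$ both have leading amplitude $a_0=\mu^{-1/2}A\eta$. Their divergences have leading amplitudes $\beta\cdot a_0$ and $(\tilde\beta+\alpha)\cdot a_0$. Letting $h\to0$ in \eqref{form}, we obtain
\[
\int_0^{t_1}\!\!\int H(\eta,\eta)A^2\,\dd x\,\dd t=0.
\]
Let $A^2\dd x$ at $t=0$ tend to the unit mass at $\gamma(0)$. Since this measure is transported by the rays, it follows that $\int_\gamma H(\eta,\eta)\,\dd t=0$.

As $H=0$ in $U_b$, (D) now gives $H=0$ in a ball about $x_0$. In a smaller ball, the trace of \eqref{H} shows that $|\Delta\omega|\le C|\nabla\omega|$, and then \eqref{H} gives $|\nabla^2\omega|\le C'|\nabla\omega|$. We have $\omega(x_0)=0$ and $\nabla\omega(x_0)=0$, so Gronwall's inequality along segments from $x_0$ shows that $\omega=0$ near $x_0$. Since the leaf is compact, this contradicts the choice of $b$.
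\end{proof}

\subsection{Recovery in the deeper layers}\label{sec_deep}
The first layer can now be removed, and the main result follows.

\begin{theorem}\label{main}
Let $(\rho,\lambda,\mu)$ and $(\tilde\rho,\tilde\lambda,\tilde\mu)$ be layered media in $\Omega$. Suppose that the layers $\Omega_1,\dots,\Omega_k$ of the first one satisfy the foliation condition, and that $\Lambda=\tilde\Lambda$ up to a time $T>2(\ell_1+\dots+\ell_k)$. Then the second medium has at least $k$ interfaces, $\Gamma_j=\tilde\Gamma_j$ for $j=1,\dots,k$, and
\[
(\rho,\lambda,\mu)=(\tilde\rho,\tilde\lambda,\tilde\mu)\quad\text{in }\Omega_1\cup\dots\cup\Omega_k.
\]
In particular, $c_p=\tilde c_p$ and $c_s=\tilde c_s$ there.
\end{theorem}

\begin{proof}
Choose $\ell>\ell_1$ so that $T'=T-2\ell>2(\ell_2+\dots+\ell_k)$. By Lemmas~\ref{lem_int} and~\ref{lem_rho}, $\Gamma_1=\tilde\Gamma_1$, and the extended media coincide outside $\bar D_1$. This proves the theorem for $k=1$.

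By Lemma~\ref{lem_exact} with $b=-1$, we have $K=\tilde K$ for $t<T'$ and $x,y\notin\bar D_1$. By Lemma~\ref{lem_DN}, the DN maps of the two media on $D_1$ agree up to time $T'$. Thus their restrictions to $D_1$ satisfy the hypotheses with $k-1$ in place of $k$, and we conclude by induction.
\end{proof}

\begin{remark}
Theorem~10.2 of \cite{SUV} is the statement about the interfaces and the speeds, under additional hypotheses. Theorem~10.1 there, including its statement about the density in $\Omega_1$, is contained in the case $k=2$.
\end{remark}

\begin{remark}
The jump of the first medium across $\Gamma_1$ was used only to show that $\Gamma_1\subset\tilde\Gamma_1$. So the conclusion about the coefficients remains true if the last surface $\Gamma_k$ is just a common leaf of the two foliations, with no jump across it. This covers a foliated outer part of the innermost domain.
\end{remark}

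\begin{thebibliography}{99}

\bibitem{B} S.~Bhattacharyya, \emph{Local uniqueness of the density from partial boundary data for isotropic elastodynamics}, Inverse Problems \textbf{34} (2018), 125001.

\bibitem{BHKU} S.~Bhattacharyya, M.~V. de Hoop, V.~Katsnelson and G.~Uhlmann, \emph{Recovery of piecewise smooth density and Lam\'e parameters from high-frequency exterior Cauchy data}, arXiv:2203.08735.

\bibitem{CHKU} P.~Caday, M.~V. de Hoop, V.~Katsnelson and G.~Uhlmann, \emph{Recovery of discontinuous Lam\'e parameters from local dynamic boundary data}, arXiv:1903.05553.

\bibitem{CNO} C.~I. C\^arstea, G.~Nakamura and L.~Oksanen, \emph{Uniqueness for the inverse boundary value problem of piecewise homogeneous anisotropic elasticity in the time domain}, arXiv:1903.01178.

\bibitem{HKO} M.~V. de Hoop, P.~Kepley and L.~Oksanen, \emph{An exact redatuming procedure for the inverse boundary value problem for the wave equation}, arXiv:1612.02383.

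\bibitem{D} N.~Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. \textbf{46} (1982), 351--372.

\bibitem{DDDZ} H.~Diao, Y.~Dong, U.~Durdiev and W.~Zhou, \emph{Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity}, arXiv:2611.07642.

\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura and D.~Tataru, \emph{Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems}, in: Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar, Vol.~XIV, North-Holland, 2002, 329--349.

\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{R00} L.~Rachele, \emph{Boundary determination for an inverse problem in elastodynamics}, Comm. Partial Differential Equations \textbf{25} (2000), 1951--1996.

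\bibitem{R03} L.~Rachele, \emph{Uniqueness of the density in an inverse problem for isotropic elastodynamics}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4781--4806.

\bibitem{SUVrig} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Boundary rigidity with partial data}, J. Amer. Math. Soc. \textbf{29} (2016), 299--332.

\bibitem{SUVloc} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local recovery of the compressional and shear speeds from the hyperbolic DN map}, Inverse Problems \textbf{34} (2018), 014003.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{The transmission problem in linear isotropic elasticity}, arXiv:1904.03842.

\bibitem{T} M.~E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem{UZ} G.~Uhlmann and J.~Zhai, \emph{Invertibility of local geodesic transverse and mixed ray transforms II: higher order tensors}, arXiv:2402.12640.

\bibitem{Z} J.~Zhai, \emph{Determination of the density in the linear elastic wave equation}, arXiv:2503.12825.

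\end{thebibliography}

\end{document}
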